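\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}

\title{A direct proof of the geometric $q$-character formula for snake modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak{g}$ be of type $\mathbb{A}$ or $\mathbb{B}$. Duan and Schiffler showed that the truncated $q$-character of a prime snake module over $U_q(\widehat{\mathfrak{g}})$ is, after normalization, the $F$-polynomial of its generic kernel, as conjectured by Hernandez and Leclerc. We give an elementary proof that uses neither cluster algebras nor their categorifications, and that applies to all snake modules. We compute the generic kernel from a bidiagonal presentation. It has a basis indexed by a subposet of $\Z^3$, whose order ideals are the non-overlapping paths of Mukhin and Young.
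\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\widehat{\mathfrak{g}})$ be the untwisted quantum affine algebra of a simple complex Lie algebra $\mathfrak{g}$, where $q\in\C^\times$ has infinite order. Its finite-dimensional simple modules $L(m)$ of type 1 are indexed by dominant monomials $m$, and are distinguished by the $q$-characters of Frenkel and Reshetikhin \cite{FR99}. A simple module is \emph{real} if its tensor square is simple, and \emph{prime} if it has no non-trivial tensor factorization.

\subsection{Category $\mathscr{C}^-$}
In \cite{HL16}, Hernandez and Leclerc attached to each simple object $L(m)$ of a monoidal subcategory $\mathscr{C}^-$ a module $K(m)$ over a Jacobian algebra, the \emph{generic kernel}. They proposed the following formula for the truncated $q$-character, and established it for Kirillov--Reshetikhin modules.

\begin{conjecture}[{\cite[Conjecture 5.3]{HL16}}]\label{conj}
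If $L(m)\in\mathscr{C}^-$ is real, then $\chi_q^-(L(m))=mF_{K(m)}$.
\end{conjecture}

Cao, Fujita and Murakami \cite{CFM26} obtain this formula for all simple modules that correspond to cluster monomials. They combine the monoidal categorification of \cite{KKOP24} with the additive categorification of \cite{DWZ10}. Negu\c{t} \cite{Ne25} gives a version for arbitrary simple modules in terms of critical $K$-theory.

\subsection{Snake modules}
Mukhin and Young \cite{MY12a,MY12b} defined snake modules in types $\mathbb{A}$ and $\mathbb{B}$, and expressed their $q$-characters as sums over non-overlapping paths. Duan and Schiffler \cite{DS20} proved Conjecture~\ref{conj} for prime snake modules, and treated the other snake modules by taking direct sums. Their proof starts from the theorem of Duan, Li and Luo \cite{DLL19} that prime snake modules are cluster variables, which rests on the path formula, on the $S$-systems and on explicit mutation sequences. It then applies the results of Derksen, Weyman and Zelevinsky \cite{DWZ10} and of Plamondon \cite{P13} to pass from a cluster variable to a generic kernel.

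We prove their theorem directly, in the following form.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:sum}]
Let $\mathfrak{g}$ be of type $\mathbb{A}$ or $\mathbb{B}$, and let $L(m)$ be a snake module in $\mathscr{C}^-$, prime or not. Then
\[
\chi_q^-(L(m))=mF_{K(m)}.
\]
The same formula holds with $K(m)$ replaced by the direct sum of the generic kernels of the prime factors of $L(m)$.
\end{theorem}

The starting point is that two points are in snake position exactly when two associated vertices of the quiver are joined by a path of oblique arrows. These paths form the off-diagonal entries of a bidiagonal map between projective modules. Its cokernel has a monomial basis, and the map is generic because its diagonal entries act surjectively on the cokernel. A $\C^\times$-action then reduces the $F$-polynomial to a count of order ideals.

The only result on quantum affine algebras needed for the formula $\chi_q^-(L(m))=mF_{K(m)}$ is the path formula of \cite{MY12a}. It makes no reference to quivers, and it is an input of the earlier proof too. Everything we need about the Jacobian algebra and the generic kernel is proved below. In \cite[Section 3]{DS20}, the path description of $F_{K(m)}$ and the dimension vector of $K(m)$ are deduced from the theorem. Here they are computed first, and the theorem follows.

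The general techniques are known. The criterion for a presentation to have an open orbit is that of Derksen and Fei \cite{DF15}. Torus actions on quiver Grassmannians are used as in Cerulli Irelli \cite{Ce11}. Ideals in posets of paths appear as torus fixed points in the work of Szendr\H{o}i \cite{Sz08} and of Mozgovoy and Reineke \cite{MR10}, and for rectangular Yangian representations of type $\mathbb{A}$ in \cite{Ga25}. The grid-like shape of many Kirillov--Reshetikhin kernels was pointed out in \cite{HL16}. Finally, Naoi \cite{Na26} has recently realized snake modules in critical $K$-theory. His potentials are built from sequences of paths, and are close in spirit to our presentation.

Section~\ref{sec:prelim} fixes the notation and states the path formula. We compute the generic kernel in Section~\ref{sec:kernel}, and we prove the character formula in Section~\ref{sec:formula}.

\section{Preliminaries}\label{sec:prelim}

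\subsection{Quivers}
From now on $\mathfrak{g}$ has type $\mathbb{A}_n$ or $\mathbb{B}_n$, and $I=\{1,\dots,n\}$. Put $d=1$ in type $\mathbb{A}$ and $d=2$ in type $\mathbb{B}$. The index $n$ in type $\mathbb{B}$ is called \emph{short} and has $d_n=1$. Every other index $j\in\Z$ is called \emph{long} and has $d_j=d$.

Consider the quiver on $I\times\Z$ with vertical arrows $(i,r)\to(i,r+2d_i)$ and oblique arrows $(i,r)\to(i\pm1,r-d)$. Let $\Gamma$ be one of its two connected components. As in \cite{HL16}, set
\[
G_0=\{(i,r+d_i)\mid (i,r)\in\Gamma_0\},\qquad G_0^-=G_0\cap(I\times\Z_{\le0}),\qquad
\Gamma_0^-=\{(i,r)\in\Gamma_0\mid r+d_i\le0\},
\]
and let $\Gamma^-$ be the full subquiver of $\Gamma$ on $\Gamma_0^-$.

\subsection{Quantum affine algebras}
The simple objects of $\mathscr{C}^-$ are the modules $L(m)$, where $m$ is a monomial in the variables $Y_{i,k}$, $(i,k)\in G_0^-$. The $q$-character $\chi_q(L(m))$ is a Laurent polynomial in the $Y_{i,k}$, $(i,k)\in G_0$. Discarding its terms that involve some $Y_{i,k}$ with $k>0$ gives the \emph{truncated $q$-character} $\chi_q^-(L(m))$. For $(j,r)\in\Gamma_0$, put
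\begin{equation}\label{eq:v}
v_{j,r}=A_{j,r}^{-1}=Y_{j,r-d_j}^{-1}Y_{j,r+d_j}^{-1}
\prod_{\substack{i\in I\text{ long}\\ |i-j|=1}}Y_{i,r}
\prod_{\substack{i\in I\text{ short}\\ |i-j|=1}}Y_{i,r-1}Y_{i,r+1}.
\end{equation}

\subsection{Paths}\label{sec:paths}
We recall the paths of \cite[Section 5]{MY12a}, described by their heights. Let $\bar I=\{0,\dots,n+1\}$ in type $\mathbb{A}$ and $\bar I=\{0,\dots,n\}$ in type $\mathbb{B}$. A \emph{height function} is a map $h\colon\bar I\to\Z$ all of whose steps $h(j)-h(j-1)$ equal $\pm d$. Its monomial is $\mathfrak{m}(h)=\prod_{j\in I}\mathfrak{m}_j(h)$, where
\[
\mathfrak{m}_j(h)=
\begin{cases}
Y_{j,h(j)}^{(h(j-1)-2h(j)+h(j+1))/2d}&\text{if $j$ is long},\\[2pt]
Y_{n,h(n-1)-1}&\text{if $j=n$ is short and the last step is negative},\\[2pt]
Y_{n,h(n-1)+1}^{-1}&\text{if $j=n$ is short and the last step is positive}.
\end{cases}
\]
For $(i,k)\in G_0$, the set of paths $\mathscr{P}_{i,k}$ is as follows.

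\emph{Type $\mathbb{A}$.} A path is the graph of a height function with $h(0)=k+i$ and $h(n+1)=k+n+1-i$.

\emph{Type $\mathbb{B}$, $i=n$.} We describe the case where $k$ is even for $(n,k)\in G_0$; for the other choice of $\Gamma$, translate all paths by $(0,1)$. Fix $0<\eta<1/2$. A path is given by a height function with $h(0)=k+2n-1$. For $0\le j<n$ it contains the point $(2j,h(j))$ if $k\equiv2\pmod 4$, and the point $(4n-2-2j,h(j))$ if $k\equiv0\pmod 4$. It ends at $(2n-1,\,h(n-1)\pm(1+\eta))$, where the sign is that of the last step. We call it a \emph{half-path}. It lies on one side of the \emph{axis} $\{2n-1\}\times\mathbb{R}$, and the side depends on $h(0)$ modulo $4$.

\emph{Type $\mathbb{B}$, $i<n$.} A path is obtained by joining two half-paths $p'\in\mathscr{P}_{n,k-(2n-2i-1)}$ and $p''\in\mathscr{P}_{n,k+(2n-2i-1)}$, such that the endpoint of $p'$ has a larger ordinate than that of $p''$.

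The monomial $\mathfrak{m}(p)$ of a path $p$ is the product of the monomials of its one or two height functions. This is the product over upper and lower corners used in \cite{MY12a}. A tuple of paths $(p_1,\dots,p_T)$ is \emph{non-overlapping} if $(x,y)\in p_s$, $(x,y')\in p_t$ and $s<t$ imply $y<y'$.

\subsection{Snake modules}
A \emph{snake} is a sequence $(i_t,k_t)_{1\le t\le T}$ in $G_0$ such that
\begin{equation}\label{eq:snake}
(k_t-d_{i_t})-(k_{t-1}+d_{i_{t-1}})\in d\,|i_t-i_{t-1}|+2d\,\Z_{\ge0}\qquad(2\le t\le T).
\end{equation}
This single condition covers the cases listed separately in \cite[Section 4]{MY12a} and \cite[Section 2.4]{DS20}. The corresponding \emph{snake module} is $L(m)$, where $m=\prod_tY_{i_t,k_t}$.

\begin{theorem}[{\cite[Theorem 6.1]{MY12a}}]\label{thm:MY}
For a snake module $L(m)$, we have
\[
\chi_q(L(m))=\sum\mathfrak{m}(p_1)\cdots\mathfrak{m}(p_T),
\]
where the sum runs over the non-overlapping tuples with $p_t\in\mathscr{P}_{i_t,k_t}$.
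\end{theorem}

\subsection{Quivers with potentials}
Let $S$ be the formal sum of the cycles of $\Gamma^-$ that consist of two oblique arrows $(i,r)\to(i\pm1,r-d)\to(i,r-2d)$ followed by $d/d_i$ vertical arrows. The Jacobian algebra $A$ is the quotient of $\C\Gamma^-$ by the cyclic derivatives of $S$. Modules are representations of the quiver, and $D$ denotes duality vertex by vertex. For $x\in\Gamma_0^-$, let $P_x$ be the projective $A^{\op}$-module at $x$, so that $I_x=DP_x$ is the injective $A$-module at $x$. For $x\notin\Gamma_0^-$ we put $P_x=0$ and $I_x=0$.

\subsection{$q$-characters and $F$-polynomials}
The $F$-polynomial of a finite-dimensional $A$-module $K$ is
\[
F_K=\sum_{e}\chi(\Gr_e(K))\prod_{x\in\Gamma_0^-}v_x^{e_x},
\]
where $\Gr_e(K)$ is the variety of submodules of dimension vector $e$, and $\chi$ is the Euler characteristic. The variables $v_x$ are evaluated by \eqref{eq:v}.

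Let $m=\prod Y_{i,k}^{u_{i,k}}$ with $L(m)\in\mathscr{C}^-$. The $\mathbf{g}$-vector of $m$ has entries $g_{i,k}=u_{i,k}-u_{i,k-2d_i}$, $(i,k)\in G_0^-$. These are the exponents of $m$ in the initial cluster variables of \cite{HL16}.

\begin{definition}[{\cite[Section 5.2.2]{HL16}}]
The \emph{generic kernel} $K(m)$ is the kernel of a generic homomorphism
\[
I(m)^-=\bigoplus_{g_{i,k}<0}I_{i,k-d_i}^{\oplus|g_{i,k}|}\ \longrightarrow\ I(m)^+=\bigoplus_{g_{i,k}>0}I_{i,k-d_i}^{\oplus g_{i,k}}.
\]
\end{definition}

For snake modules, we will see that the isomorphism class of the kernel is constant on a dense open set of homomorphisms.

\section{Generic kernel}\label{sec:kernel}

\subsection{A normal form for paths}
We first remove the boundary of $\Gamma^-$ and reverse the arrows. Let $J=\Z$ in type $\mathbb{A}$ and $J=\Z_{\le n}$ in type $\mathbb{B}$. Let $Q$ be the quiver on $J\times\Z$ with arrows
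\[
a\colon(j,r)\to(j+1,r+d),\qquad b\colon(j,r)\to(j-1,r+d),\qquad \varepsilon\colon(j,r)\to(j,r-2d_j),
\]
whenever both ends are vertices. We call $j$ the \emph{column} of $(j,r)$, and we compose paths from right to left. Put $\omega=ab$, and put $\zeta=\varepsilon^{d/d_j}$ in column $j$. Let $B$ be the quotient of $\C Q$ by the relations
\begin{equation}\label{eq:rel}
\zeta a=a\zeta,\qquad \zeta b=b\zeta,\qquad ab=ba\ \text{ in long columns},\qquad \varepsilon\omega=\omega\varepsilon\ \text{ in the short column}.
\end{equation}

\begin{lemma}\label{lem:A}
After a rescaling of the arrows, $A^{\op}$ is the quotient of $B$ by the idempotents $e_x$, $x\notin\Gamma_0^-$.
\end{lemma}

\begin{proof}
Consider the sum of all cycles $\zeta ab$ and $\zeta ba$ in $Q$. Its terms that stay in $\Gamma_0^-$ form the opposite of $S$. Hence $A^{\op}$ is obtained from its Jacobian algebra by killing the other vertices. Its cyclic derivatives are
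\[
\zeta a+a\zeta,\qquad \zeta b+b\zeta,\qquad ab+ba\ \text{ (long columns)},\qquad \varepsilon\omega+\omega\varepsilon\ \text{ (short column)}.
\]
Multiply each arrow $\varepsilon$ in column $j$ by a fixed $(d/d_j)$-th root of $(-1)^j$, and multiply the arrow $a$ starting at $(j,r)$ by $(-1)^{\lfloor r/d\rfloor}$. The first operation turns the first two sums into differences, and the second does the same for the last two. This gives \eqref{eq:rel}.
\end{proof}

Let $\Lambda=J\times\Z\times\Z$. We say that $(j,r,\ell)\in\Lambda$ lies \emph{over} $(j,r)$ and has \emph{level} $\ell$. Lift the arrows of $Q$ to $\Lambda$ so that $a$ and $b$ preserve the level, while $\varepsilon$ lowers it by $d_j$ in column $j$. If $p$ is a path starting at the vertex under $\lambda$, we write $p\lambda$ for the end of its lift from $\lambda$. Since $a$ and $b$ raise $r$ and $\varepsilon$ lowers $\ell$, there are no oriented cycles in $\Lambda$. So the rule $\lambda\le p\lambda$ defines a partial order.

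The two sides of each relation in \eqref{eq:rel} change the level by the same amount. Therefore the vector space $\C[\Lambda]$ with basis $\Lambda$ is a $B$-module. Upper subsets of $\Lambda$ span submodules. Thus, if $X$ is a difference of two upper subsets, then $\C[X]$ is a subquotient of $\C[\Lambda]$.

\begin{lemma}\label{lem:normal}
The elements $\zeta$ and $\omega$ commute with all arrows in $B$. Every path is equal in $B$ to a path $\zeta^\alpha\omega^\beta p$ with $\alpha,\beta\ge0$, where $p$ is $a^u$, or $b^u$, or $b^{u'}\varepsilon a^u$ with $\varepsilon$ in the short column ($u,u'\ge0$). Two paths whose lifts have the same start and the same end are equal in $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, $\zeta$ commutes with all arrows and $\omega$ commutes with $\varepsilon$. The start of an arrow $a$ and the end of an arrow $b$ lie in long columns. Hence $\omega a=a(ba)=a\omega$ and $\omega b=(ba)b=b\omega$. We may therefore move subpaths $\zeta$, $ab$ and $ba$ to the front until none is left, and the remaining path $p$ has one of the stated forms.

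The path $\zeta^\alpha\omega^\beta p$ lowers the level by $d\alpha+1$ if $p$ contains $\varepsilon$, in which case $d=2$, and by $d\alpha$ otherwise. So the change of level determines $\alpha$ and whether $p$ contains $\varepsilon$. The first and last columns then determine $p$, and the change in $r$ determines $\beta$.
\end{proof}

In particular, $\omega^n=a^nb^n$ vanishes in $A^{\op}$, because it passes through column $0$. Only finitely many normal forms with $\beta<n$ join two given vertices. Hence the spaces $\Hom(P_x,P_y)\cong\Hom(I_y,I_x)$ are finite-dimensional.

\subsection{The poset of a snake}
Fix a snake module $L(m)$ in $\mathscr{C}^-$ with snake $(i_t,k_t)_{1\le t\le T}$. Put $\ell_0=0$ and
\[
x_t=(i_t,k_t+d_{i_t}),\qquad y_t=(i_t,k_t-d_{i_t}),\qquad \ell_t=d_{i_1}+\dots+d_{i_t},\qquad \gamma_t=(x_t,\ell_t)\in\Lambda.
\]
Condition \eqref{eq:snake} says that, for $t\ge2$, there is a path $\pi_t$ from $x_{t-1}$ to $y_t$ that uses only arrows $a$ and $b$. Thus
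\begin{equation}\label{eq:link}
\varepsilon\gamma_t=(y_t,\ell_{t-1})=\pi_t\gamma_{t-1}\quad(t\ge2),\qquad \varepsilon\gamma_1=(y_1,0).
\end{equation}
The residue of $r-2\ell-dj$ modulo $2d$ does not change along arrows. By \eqref{eq:link}, there is therefore a constant $\kappa$ such that every point $(j,r,\ell)$ which is $\ge\gamma_t$ for some $t$ satisfies
\begin{equation}\label{eq:cong}
r\equiv\kappa+2\ell+dj\pmod{2d}.
\end{equation}

\begin{definition}
Let $U$ be the set of points of positive level that are $\ge\gamma_t$ for some $t$. An \emph{ideal} of $U$ is a lower subset of $U$. Let $\Omega$ be the largest ideal of $U$ all of whose points lie over $\Gamma_0^-$.
\end{definition}

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item[(1)] The set $U$ is the disjoint union of the sets $U_t=\{\lambda\ge\gamma_t\mid \lambda\text{ has level}>\ell_{t-1}\}$. The points of $U_t$ are the $\omega^\beta p\gamma_t$, where $\beta\ge0$ and $p$ is $a^u$, $b^u$ or, if $d_{i_t}=2$, $b^u\varepsilon a^{n-i_t}$.
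\item[(2)] The $B$-module $\C[U]$ is presented by generators $\xi_t$ at the vertices $x_t$ and the relations
\[
\varepsilon\xi_1=0,\qquad \varepsilon\xi_t=\pi_t\xi_{t-1}\quad(2\le t\le T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the normal forms of Lemma~\ref{lem:normal} that start at $x_t$. Those listed in (1) lower the level by less than $d_{i_t}$. Any other one has $\alpha>0$, or has $i_t$ short and $p=b^{u'}\varepsilon$. In both cases it is equal in $B$ to a path whose first arrow is $\varepsilon$. So a point $\lambda\ge\gamma_t$ either lies in $U_t$ or satisfies $\lambda\ge\varepsilon\gamma_t$. Now (1) follows from \eqref{eq:link} by induction on $t$.

Let $N$ be the module with the presentation in (2). If the first arrow of $p$ is $\varepsilon$, then $p\xi_t$ lies in $B\xi_{t-1}$, or is zero if $t=1$. By induction on $t$, the module $N$ is spanned by the vectors $p\xi_t$ with $p\gamma_t\in U_t$. By Lemma~\ref{lem:normal}, there is one such vector for each point of $U$. By \eqref{eq:link}, the rule $\xi_t\mapsto\gamma_t$ defines a homomorphism $N\to\C[U]$. It maps this spanning family bijectively onto a basis, so it is an isomorphism.
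\end{proof}

\subsection{Genericity}
Let $M=\C[\Omega]$. This is the quotient of $\C[U]$ by the submodule generated by the points that do not lie over $\Gamma_0^-$. By Lemmas~\ref{lem:A} and~\ref{lem:U}(2), it is an $A^{\op}$-module with a presentation
\[
P^1=\bigoplus_{t=1}^TP_{y_t}\xrightarrow{\ f\ }P^0=\bigoplus_{t=1}^TP_{x_t}\xrightarrow{\ \rho\ }M\longrightarrow0,
\]
where $f$ is bidiagonal with entries $\varepsilon$ and $-\pi_t$.

\begin{proposition}\label{prop:kernel}
The map $\Hom(f,M)\colon\Hom(P^0,M)\to\Hom(P^1,M)$ is surjective, and $K(m)\cong DM$.
\end{proposition}

\begin{proof}
The map in question is
\[
\bigoplus_tM_{x_t}\longrightarrow\bigoplus_tM_{y_t},\qquad (w_t)_t\longmapsto(\varepsilon w_t-\pi_tw_{t-1})_t,
\]
with the second term omitted for $t=1$. It is block triangular, so it suffices to show that each $\varepsilon\colon M_{x_t}\to M_{y_t}$ is onto. We check this in $\C[U]$, of which $M$ is a quotient.

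Let $(y_t,\ell)\in U_s$. By Lemma~\ref{lem:U}(1), the points of $U_s$ have second coordinate at least $k_s+d_{i_s}$. For $s\ge t$ this exceeds $k_t-d_{i_t}$. Hence $s<t$ and $\ell\le\ell_{t-1}$. Applying \eqref{eq:cong} to $(y_t,\ell)$ and to $(y_t,\ell_{t-1})$, we get $\ell=\ell_{t-1}-d\beta$ with $\beta\ge0$. The point $(\zeta\omega)^\beta\gamma_t=(x_t,\ell+d_{i_t})$ lies in $U$, and $\varepsilon$ sends it to $(y_t,\ell)$. This proves the first claim.

Next let $f'\in\Hom(P^1,P^0)$. By the first claim and the projectivity of $P^0$, we have $\rho f'=\rho\phi f$ for some $\phi\in\End(P^0)$. Then $f'-\phi f$ has its image in that of $f$, so $f'=\phi f+f\psi$ for some $\psi\in\End(P^1)$. This says that the orbit map of $f$ under $\Aut(P^0)\times\Aut(P^1)$ has surjective differential. The orbit is therefore open and dense, and a generic map $P^1\to P^0$ has cokernel isomorphic to $M$.

It remains to cancel common summands. By the definition of the $\mathbf{g}$-vector, we can write $P^1=\bar P^1\oplus R$ and $P^0=\bar P^0\oplus R$, with $D\bar P^1=I(m)^+$ and $D\bar P^0=I(m)^-$. On the dense open set of maps whose component $f_{22}\colon R\to R$ is invertible, the assignment
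\[
\begin{pmatrix}f_{11}&f_{12}\\ f_{21}&f_{22}\end{pmatrix}\longmapsto f_{11}-f_{12}f_{22}^{-1}f_{21}
\]
is a surjective morphism to $\Hom(\bar P^1,\bar P^0)$ that preserves cokernels. The image of a dense open set is dense and constructible. So a generic map $\bar P^1\to\bar P^0$ also has cokernel $M$, and dualizing gives $K(m)\cong DM$.
\end{proof}

\section{A geometric character formula for snake modules}\label{sec:formula}

We keep the notation of Section~\ref{sec:kernel}. Let $\mathcal{I}$ be the set of ideals of $U$ contained in the columns $1,\dots,n$. For finite $X\in\mathcal{I}$, put $v^X=\prod_{(j,r,\ell)\in X}v_{j,r}$.

\subsection{Combinatorial character formula}
We first restate Theorem~\ref{thm:MY} in terms of ideals.

\begin{proposition}\label{prop:ideals}
Every $X\in\mathcal{I}$ is finite, and $\chi_q(L(m))=m\sum_{X\in\mathcal{I}}v^X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:U}(1), the points of $U$ in column $j$ and level $\ell$, $1\le\ell\le\ell_T$, form a chain
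\[
(j,\ h_\ell^+(j)+d+2d\beta,\ \ell),\qquad\beta\ge0,
\]
where
\begin{equation}\label{eq:hplus}
h^+_{\ell_t}(j)=k_t+d_{i_t}-d+d\,|j-i_t|,\qquad
h^+_{\ell_t-1}(j)=k_t+2(2n-1-i_t-j)\ \text{ if }d_{i_t}=2.
\end{equation}
An ideal $X$ meets each of these chains in an initial segment. Define $h_\ell(j)\in\Z\cup\{\infty\}$ by adding to $h_\ell^+(j)$ the size of this segment multiplied by $2d$. Then
\begin{equation}\label{eq:X}
X=\{(j,r,\ell)\in U\mid r<h_\ell(j)\}.
\end{equation}

\emph{Step 1: ideals and height functions.} We claim that $X\mapsto(h_\ell)$ is a bijection from $\mathcal{I}$ to the set of families of height functions $h_1,\dots,h_{\ell_T}$ on $\bar I$ such that
\begin{enumerate}
\item[(H1)] $h_\ell(j)=h_\ell^+(j)$ for $j\in\bar I\setminus I$;
\item[(H2)] $h_{\ell-d_j}(j)<h_\ell(j)$ for $j\in\bar I$ and $\ell>d_j$.
\end{enumerate}
Suppose that the values $h_\ell(j)$ lie in $h_\ell^+(j)+2d(\Z_{\ge0}\cup\{\infty\})$ and agree with $h_\ell^+(j)$ for $j\notin I$. The set \eqref{eq:X} is an ideal exactly when no arrow leads from $U\setminus X$ into $X$. Only columns in $\bar I$ can be involved in such an arrow, and the condition reads
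\[
h_\ell(j\pm1)\le h_\ell(j)+d,\qquad h_{\ell-d_j}(j)\le h_\ell(j)-2d_j.
\]
The first inequality and (H1) force all values, and hence $X$, to be finite. By \eqref{eq:cong},
\begin{equation}\label{eq:hcong}
h_\ell(j)\equiv\kappa+2\ell+d(j-1)\pmod{2d}.
\end{equation}
So the first inequality says that all steps equal $\pm d$, and the second is equivalent to (H2).

Conversely, let $(h_\ell)$ be height functions satisfying (H1) and (H2). Starting from $j=0$, we see that $h_\ell\equiv h_\ell^+$ modulo $2d$, so \eqref{eq:hcong} holds. We must show that $h_\ell\ge h_\ell^+$. The function $h_\ell^+$ first decreases with slope $-d$, and then possibly increases with slope $d$. On the decreasing part, the inequality follows from $h_\ell(0)=h^+_\ell(0)$. On the increasing part, it follows from the inequality at the right end of $\bar I$. In type $\mathbb{A}$, that is given by (H1). In type $\mathbb{B}$, there is an increasing part only when $\ell=\ell_t$ and $i_t<n$. Then $h^+_{\ell-1}$ is decreasing, and (H2), \eqref{eq:hcong} and \eqref{eq:hplus} give
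\[
h_\ell(n)\ge h_{\ell-1}(n)+2\ge h^+_{\ell-1}(n)+2=h^+_\ell(n).
\]
This proves the claim.

\emph{Step 2: height functions and non-overlapping paths.} In type $\mathbb{A}$, we have $\ell_t=t$. Condition (H1) says that the graph of $h_t$ is in $\mathscr{P}_{i_t,k_t}$, and (H2) says that these graphs are non-overlapping.

In type $\mathbb{B}$, compare \eqref{eq:hplus} at $j=0$ with Section~\ref{sec:paths}. If $i_t=n$, then (H1) says that $h_{\ell_t}$ gives a path $p_t\in\mathscr{P}_{n,k_t}$. If $i_t<n$, it says that $h_{\ell_t}$ and $h_{\ell_t-1}$ have the starting heights required of the halves $p'$ and $p''$ of a path $p_t\in\mathscr{P}_{i_t,k_t}$. By \eqref{eq:hcong}, consecutive half-paths lie on opposite sides of the axis. Hence, away from the axis, the non-overlapping condition is (H2) for $j<n$.

On the axis, the non-overlapping condition and the condition on the endpoints of $p'$ and $p''$ together say that the ordinates of the endpoints increase strictly with $\ell$. The $\ell$-th ordinate differs from $h_\ell(n)$ by less than $1$, and $h_\ell(n)-h_{\ell-1}(n)\equiv2\pmod4$. So this is (H2) for $j=n$. In both types, $\mathcal{I}$ is thus in bijection with the index set of the sum in Theorem~\ref{thm:MY}.

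\emph{Step 3: monomials.} We show that $\prod_\ell\mathfrak{m}(h_\ell)=mv^X$ by induction on $|X|$. Let $X=\emptyset$. If $d_{i_t}=1$, then $\mathfrak{m}(h^+_{\ell_t})=Y_{i_t,k_t}$. If $d_{i_t}=2$, then
\[
\mathfrak{m}(h^+_{\ell_t})=Y_{i_t,k_t}Y^{-1}_{n,\,k_t+2(n-i_t)-1},\qquad \mathfrak{m}(h^+_{\ell_t-1})=Y_{n,\,k_t+2(n-i_t)-1}.
\]
So the product is $m$.

A non-empty $X\in\mathcal{I}$ arises from a smaller member of $\mathcal{I}$ by adding a maximal point $(j,r,\ell)$. This changes the single value $h_\ell(j)$ from $r-d$ to $r+d$, and the neighbouring values of $h_\ell$ must equal $r$. The factor $\mathfrak{m}_j$ changes from $Y_{j,r-d_j}$ to $Y_{j,r+d_j}^{-1}$. For a long neighbour $i\in I$ of $j$, the factor $\mathfrak{m}_i$ is multiplied by $Y_{i,r}$. For a short neighbour, it changes from $Y_{n,r-1}^{-1}$ to $Y_{n,r+1}$. By \eqref{eq:v}, the product is multiplied by $v_{j,r}$. The proposition now follows from Theorem~\ref{thm:MY}.
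\end{proof}

\subsection{The geometric formula}

\begin{theorem}\label{thm:main}
Let $L(m)$ be a snake module in $\mathscr{C}^-$. Then $K(m)$ is finite-dimensional, and
\[
\chi_q^-(L(m))=m\sum_{X\in\mathcal{I},\ X\subseteq\Omega}v^X=mF_{K(m)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:v}, the monomial $v_{j,r}$ contains $Y_{j,r+d_j}^{-1}$, and its other variables have smaller second index. Let $X\in\mathcal{I}$ be non-empty, and let $k$ be the maximum of $r+d_j$ over $(j,r,\ell)\in X$. If $k\le0$, then $mv^X$ survives the truncation. If $k>0$, then some $Y_{j,k}^{-1}$ occurs in $v^X$ and nothing cancels it in $mv^X$. So $mv^X$ survives exactly when $X$ lies over $\Gamma_0^-$, that is, when $X\subseteq\Omega$. With Proposition~\ref{prop:ideals}, this gives the first equality.

Since $\Omega\in\mathcal{I}$, the set $\Omega$ is finite. By Proposition~\ref{prop:kernel}, the module $K(m)=D\C[\Omega]$ has the dual basis $(\lambda^*)_{\lambda\in\Omega}$. A set of basis vectors spans a submodule if and only if it is indexed by an ideal contained in $\Omega$.

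Let $s\in\C^\times$ act on $(j,r,\ell)^*$ by the scalar $s^\ell$. Each arrow shifts the level by a constant, so this action takes submodules to submodules and induces an action on every $\Gr_e(K(m))$. The basis vectors at a given vertex have distinct weights. Hence the fixed points are the submodules spanned by basis vectors. A complex projective variety with a $\C^\times$-action has the same Euler characteristic as its fixed locus \cite{BB73}. Therefore $\chi(\Gr_e(K(m)))$ is the number of ideals $X\subseteq\Omega$ with $e_x$ points over each vertex $x$. This is the second equality.
\end{proof}

We also recover the direct sum version of the formula and the rigidity of $K(m)$ from \cite{DS20}. Every snake module is a tensor product of prime snake modules, by \cite[Proposition 3.1]{MY12b}.

\begin{corollary}\label{cor:sum}
Let $L(m)\cong L(m_1)\otimes\dots\otimes L(m_N)$ be the factorization of a snake module in $\mathscr{C}^-$ into prime snake modules. Then
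\[
\chi_q^-(L(m))=mF_{K(m_1)\oplus\dots\oplus K(m_N)}.
\]
Moreover, $\Ext^1_A(K(m),K(m))=0$.
\end{corollary}

\begin{proof}
The map $\chi_q^-$ is multiplicative on tensor products \cite[Proposition 3.10]{HL16}, and $F_{K\oplus K'}=F_KF_{K'}$ \cite[Proposition 3.2]{DWZ10}. So the formula follows by applying Theorem~\ref{thm:main} to each factor. The group $\Ext^1_{A^{\op}}(M,M)$ embeds in the cokernel of $\Hom(f,M)$, which is zero by Proposition~\ref{prop:kernel}.
\end{proof}

We close by recomputing two examples of \cite{DS20}.

\begin{example}
Take $m=Y_{2,-12}Y_{2,-6}$ in type $\mathbb{B}_2$. Here $\gamma_1=(2,-11,1)$, $\gamma_2=(2,-5,2)$ and $\pi_2=\omega$. The poset $\Omega$ consists of the two chains
\[
(2,-11,1)<(1,-9,1)<(2,-7,1),\qquad (2,-5,2)<(1,-3,2)<(2,-1,2),
\]
with the additional relation $(2,-5,2)<(2,-7,1)$ coming from $\varepsilon\gamma_2=\omega\gamma_1$. This relation excludes one of the $16$ pairs of initial segments. So $K(m)$ has dimension $6$, and $\chi_q^-(L(m))$ has $15$ terms.
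\end{example}

\begin{example}
Take $m=Y_{2,-4}Y_{2,-2}$ in type $\mathbb{A}_3$. Here $\gamma_2=(2,-1,2)$ and $\gamma_1=\varepsilon\gamma_2=(2,-3,1)$. Every other point of $U$ is $\ge a\gamma_2$ or $\ge b\gamma_2$. These two points lie over $(3,0)$ and $(1,0)$, which are not in $\Gamma_0^-$. Hence $\Omega=\{\gamma_2<\gamma_1\}$ and
\[
\chi_q^-(L(m))=m\,(1+v_{2,-1}+v_{2,-1}v_{2,-3}).
\]
\end{example}

\end{document}
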